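\documentclass[11pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}

\DeclareMathOperator{\cl}{cl}
\newcommand{\UU}{\mathbb U}
\newcommand{\GF}{\mathrm{GF}}

\begin{document}

\title[Circuit-Hyperplanes in Near-Regular Matroids]{Complementary Circuit-Hyperplanes and the Recognition of Near-Regular Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Spikes and swirls can have exponentially many circuit-hyperplanes. As a result, deciding whether a matroid is binary, ternary, or dyadic takes exponentially many rank evaluations. We show that this behaviour does not arise for near-regular matroids, that is, for the matroids representable over every field with at least three elements. The main step is to prove that only finitely many near-regular matroids have a ground set that can be partitioned into two circuit-hyperplanes. We deduce that $2^{O(\sqrt n)}$ rank evaluations suffice to decide whether an $n$-element matroid is near-regular. The proof does not use a decomposition theorem.
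\end{abstract}

\maketitle

\section{Introduction}

In wheels, whirls, spikes, and swirls, the small circuits and cocircuits are arranged around a cycle. Brettell, Chun, Fife, and Semple~\cite{bcfs} placed these four families in a common framework, the $t$-cyclic matroids, with wheels and whirls at $t=3$ and spikes and swirls at $t=4$; see also~\cite{bst}. In one respect, these two cases are very different. The triangles and triads of a wheel leave the rank of just one set undecided, namely the rim. The $4$-element circuits and cocircuits of a rank-$r$ spike or swirl leave undecided the ranks of all $2^r$ transversals of its pairs.

This difference governs how hard it is to recognise a class of matroids when the input is given by a rank oracle. Relaxing a circuit-hyperplane changes the rank of a single set, and so an algorithm can detect the change only by asking about that set. Seymour~\cite{seymour81} used spikes in this way to show that recognising binary matroids takes exponentially many rank evaluations, and Geelen and Whittle~\cite{gw} did the same for every finite field. Swirls give such a bound for dyadic matroids, as we recall in Section~\ref{remarks}. On the other hand, Truemper~\cite{truemper} used Seymour's decomposition theorem~\cite{seymour80} to show that regular matroids can be recognised in polynomial time.

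Between the regular and the dyadic matroids lies Whittle's class of {\em near-regular} matroids~\cite{whittle95,whittle97}, which consists of the matroids representable over every field with at least three elements. Its excluded minors are known~\cite{hmz}, but whether it can be recognised efficiently is a long-standing question. No decomposition theorem is available for the class, and Mayhew, Whittle, and van Zwam~\cite{mwz} showed that the natural analogue of Seymour's theorem is false. In this paper, we show that, as far as recognition is concerned, near-regular matroids do not behave like spikes and swirls.

A basis $B$ of a matroid $M$ is {\em free} if $B\cup\{e\}$ is a circuit for all $e\in E(M)-B$. Relaxing a circuit-hyperplane produces a free basis. Thus the rim of a wheel is a circuit-hyperplane and the rim of a whirl is a free basis. In a spike or a swirl, a transversal and its complement can both be circuit-hyperplanes, or both be free bases. The first main result says that no large near-regular matroid has this feature.

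\begin{theorem}
\label{structure}
There is a positive integer $d$ such that, if the ground set of a near-regular matroid $M$ can be partitioned into two circuit-hyperplanes or into two free bases, then $r(M)\le d$.
\end{theorem}

\noindent Note that there is no assumption on the connectivity or the branch-width of $M$. The second main result is a consequence of the first.

\begin{theorem}
\label{recognise}
There is a constant $c$ and an algorithm that, given a rank oracle for an $n$-element matroid $M$, uses at most $2^{c\sqrt n}$ rank evaluations to decide whether $M$ is near-regular and, if it is, to find a representation of $M$ over $\GF(3)$.
\end{theorem}

As far as we know, no bound of the form $2^{o(n)}$ was previously available. Theorem~\ref{recognise} rules out an exponential lower bound for near-regular matroids, whatever family of examples is used. It falls short of a complete answer to the recognition question in two ways: the bound is not polynomial, and it counts only rank evaluations, not running time.

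The closest earlier structural results that we know of are those of Oxley and Whittle~\cite{ow} and of Clark, Oxley, and van Zwam~\cite{coz}. They describe the matroids for which both the matroid and a relaxation of it are representable over $\GF(3)$ and $\GF(4)$, respectively. In Theorem~\ref{structure}, nothing is assumed about the relaxations. Our use of Ramsey's Theorem to find homogeneous submatrices follows Ding, Oporowski, Oxley, and Vertigan~\cite{doov}. Starting from such a submatrix, we show that, in a large counterexample, the $4$-element circuits and cocircuits would form a square grid wound around a cylinder, and we then show that no winding is possible.

The paper is organised as follows. Section~\ref{prelim} contains some preliminaries. In Section~\ref{arrays}, we determine how homogeneous submatrices can fit together in a near-regular matroid with a circuit-hyperplane. Theorems~\ref{structure} and~\ref{recognise} are proved in Sections~\ref{proof1} and~\ref{proof2}, respectively. We end, in Section~\ref{remarks}, with a lower bound for dyadic matroids and a conjecture.

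\section{Preliminaries}
\label{prelim}

Unless defined here, matroid terminology is that of Oxley~\cite{oxley}. We write $X+e$ and $X-e$ for $X\cup\{e\}$ and $X-\{e\}$.

\medskip
\noindent {\bf Near-regular matroids.} Let $\alpha$ be an indeterminate. A {\em unit} is an element of $\mathbb Q(\alpha)$ of the form $\pm\alpha^i(1-\alpha)^j$, where $i$ and $j$ are integers. Let $\UU$ consist of the units together with $0$. A matrix is {\em near-unimodular} if all of its subdeterminants are in $\UU$. Whittle~\cite{whittle95,whittle97} showed that a matroid is near-regular if and only if it has a near-unimodular representation, and that this holds if and only if it is representable over each of $\GF(3)$, $\GF(4)$, and $\GF(5)$. Pivoting, and scaling a row or column by a unit, preserve near-unimodularity. Let $\Phi$ be the set of units $t$ with $1-t\in\UU$. It is well known (see~\cite{pz}) that
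$$\Phi=\left\{1,\ \alpha,\ 1-\alpha,\ \tfrac1\alpha,\ \tfrac1{1-\alpha},\ \tfrac{\alpha}{\alpha-1},\ \tfrac{\alpha-1}{\alpha}\right\}.$$

\begin{lemma}
\label{units}
Let $p$ and $q$ be units.
\begin{enumerate}[{\rm (i)}]
\item At most one of $p+q$ and $p-q$ is in $\UU$.
\item If $p-q$ is a unit, then $p^2-pq+q^2\notin\UU$.
\item There are no four elements of $\mathbb Q(\alpha)$ whose pairwise differences are all units.
\end{enumerate}
\end{lemma}

\begin{proof}
Setting $\alpha=-1$ gives a homomorphism from the ring generated by the units to $\GF(3)$ under which no unit maps to zero. This proves (iii). For (i), one of $p+q$ and $p-q$ maps to zero. If that element is in $\UU$, then it is zero, and so the other is $2p$, which is not in $\UU$. For (ii), the images of $p$ and $q$ are $1$ and $-1$ in some order, so $p^2-pq+q^2$ maps to zero and is not a unit. It is non-zero as $t^2-t+1$ has no root in $\mathbb Q(\alpha)$.
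\end{proof}

\noindent {\bf Fundamental graphs.} The {\em fundamental graph} of a matroid with respect to a basis $B$ is the bipartite graph in which $x\in B$ is joined to $y\notin B$ when $B-x+y$ is a basis. The next lemma is standard (see~\cite[Chapter~39]{schrijver}).

\begin{lemma}
\label{matching}
Let $B$ be a basis of a matroid $M$, and let $X\subseteq B$ and $Y\subseteq E(M)-B$ with $|X|=|Y|$. If $(B-X)\cup Y$ is a basis, then the fundamental graph has a perfect matching between $X$ and $Y$. If it has exactly one such matching, then $(B-X)\cup Y$ is a basis.
\end{lemma}

\noindent {\bf The matrix of a circuit-hyperplane.} Let $X$ be a circuit-hyperplane of a near-regular matroid $M$, and let $Y=E(M)-X$. Fix $x_0\in X$ and $y_0\in Y$. Take a near-unimodular representation of $M$ in which the basis $X-x_0+y_0$ labels an identity matrix, and identify each element with its column. After scaling by units, we have
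$$\sum_{x\in X}x=0\qquad\mbox{and}\qquad y=y_0+\sum_{x\in X}a(x,y)\,x\quad\mbox{for all $y\in Y$},$$
where $a(x_0,y)=a(x,y_0)=0$ for all $x$ and $y$. We call $a$ the {\em matrix of $X$}, and we also write $a(y,x)$ for $a(x,y)$. A {\em second difference} of $a$ is an expression
$$[x,x';y,y']=a(x,y)-a(x',y)-a(x,y')+a(x',y').$$
For $x,x',x''\in X$ and $y,y',y''\in Y$, the {\em reduced determinant} of these three rows and three columns is
$$[x,x'';y,y'']\,[x',x'';y',y'']-[x,x'';y',y'']\,[x',x'';y,y''].$$
Both quantities are unchanged if a function of the form $f(x)+g(y)$ is added to $a$.

The sets $X$ and $Y$ are the two {\em sides}. For $u$ and $u'$ on the same side, the {\em profile} of $(u,u')$ is the function $v\mapsto a(u,v)-a(u',v)$ on the other side. Its support is denoted by $N_a(u,u')$, and an element of this set {\em splits} $(u,u')$.

\begin{lemma}
\label{matrix}
The following hold.
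\begin{enumerate}[{\rm (i)}]
\item All second differences and reduced determinants of $a$ are in $\UU$. Thus any two values of a profile differ by an element of $\UU$, and a profile takes at most three values.
\item The matrix $a$ has at most $57$ distinct entries.
\item For distinct $y,y'\in Y$, the set $N_a(y,y')\cup\{y,y'\}$ is the unique circuit contained in $(X-x_0)\cup\{y,y'\}$.
\item For distinct $x,x'\in X$, the set $N_a(x,x')\cup\{x,x'\}$ is the unique cocircuit contained in $(Y-y_0)\cup\{x,x'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X'\subseteq X$ and $Y'\subseteq Y$ have the same size $k\in\{2,3\}$. Working modulo the span of $X-X'$, we see that the determinant of the columns $(X-X')\cup Y'$ is, up to sign, the corresponding second difference if $k=2$, and the corresponding reduced determinant if $k=3$. Together with Lemma~\ref{units}(iii), this gives (i).

By (i), non-zero entries are units, and two of them in the same row or column have their ratio in $\Phi$. Let $a(x,y)$ and $a(x',y')$ be non-zero. If $a(x,y')$ or $a(x',y)$ is non-zero, then their ratio is a product of two elements of $\Phi$. Otherwise, their sum is in $\UU$, and their ratio is in $-\Phi$. This gives (ii).

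For (iii), the set $X-x_0+y$ is a basis and $y'=y+\sum_{x\in X}(a(x,y')-a(x,y))\,x$. For (iv), the set $(X-\{x,x'\})+y_0$ spans a hyperplane. The linear functional that vanishes on this hyperplane and takes the value $1$ at $x$ takes the value $-1$ at $x'$, and the value $a(x,y)-a(x',y)$ at each $y\in Y$.
\end{proof}

\section{Arrays}
\label{arrays}

Throughout this section, let $M$ be a near-regular matroid of rank $r\ge 4$ whose ground set is partitioned into circuit-hyperplanes $X$ and $Y$. Fix $x_0\in X$ and $y_0\in Y$. Let $a$ be the matrix of $X$ and let $b$ be the matrix of $Y$, each defined using $x_0$ and $y_0$.

\begin{lemma}
\label{swap}
Let $u$ and $u'$ be distinct elements on the same side. Then $|N_a(u,u')|\ge 2$ and $|N_b(u,u')|\ge 2$. Moreover, if $u,u'\notin\{x_0,y_0\}$ and $N_a(u,u')=\{v,v'\}$, then $N_b(v,v')=\{u,u'\}$.
\end{lemma}

\begin{proof}
A circuit with at most three elements has at most one element on some side. The other side is both a flat and a circuit, so it equals this circuit, contradicting $r\ge 4$. As $X$ and $Y$ are also circuit-hyperplanes of $M^*$, there is no cocircuit with at most three elements either. Both assertions now follow from Lemma~\ref{matrix}(iii) and~(iv), applied to $a$ and to $b$.
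\end{proof}

A {\em rail} of length $\ell$ is a sequence $u=(u_1,u_2,\ldots,u_\ell)$ of elements, not necessarily distinct, from one side. An {\em array} is a finite set of rails of the same length, including the constant rails $x_0$ and $y_0$, such that the following holds for all rails $u$ and $v$, possibly equal. Whether $u_i=v_j$ and, if $u$ and $v$ are on opposite sides, the values $a(u_i,v_j)$ and $b(u_i,v_j)$ depend only on which of $i<j$, $i=j$, and $i>j$ holds.

To {\em thin} an array is to restrict it to a subset of the indices. Suppose we are given a long array and some further sequences. By Ramsey's Theorem and Lemma~\ref{matrix}(ii), we can thin so that these sequences become rails of a larger array, and we say that we {\em adjoin} them. Similarly, by thinning, we may assume that any given property of an index holds for all indices or for none. In each case, the new array is as long as we please provided the old one is sufficiently long. The proof of Theorem~\ref{structure} uses these operations only a bounded number of times, and its first array can be made arbitrarily long by increasing $r$. We therefore assume throughout that every array is sufficiently long. In this section, length six is enough.

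The remaining definitions and lemmas of this section, and Lemmas~\ref{next} and~\ref{two}, are stated for $a$. They hold equally for $b$, and with the two sides interchanged.

Let $x$ be an $X$-rail and let $y$ be a $Y$-rail of an array. Denote the value of $a(x_i,y_j)$ by $a^+(x,y)$, $a^0(x,y)$, or $a^-(x,y)$ according as $i<j$, $i=j$, or $i>j$. Let
$$\delta(x,y)=a^+(x,y)-a^-(x,y).$$
The rails $x$ and $y$ are {\em linked} if $\delta(x,y)\neq 0$. In that case neither rail is constant, and $\delta(x,y)=[x_1,x_3;y_2,y_0]$ is a unit.

\begin{lemma}
\label{diagonal}
For every $X$-rail $x$ and $Y$-rail $y$, we have $a^0(x,y)\in\{a^+(x,y),a^-(x,y)\}$.
\end{lemma}

\begin{proof}
Let $p=a^0(x,y)-a^-(x,y)$ and $q=a^+(x,y)-a^0(x,y)$. The profile of $(x_2,x_4)$ takes the values $0$, $p$, $p+q$, and $q$ at $y_1$, $y_2$, $y_3$, and $y_4$. Thus $p$, $q$, $p+q$, and $p-q$ are all in $\UU$. By Lemma~\ref{units}(i), one of $p$ and $q$ is zero.
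\end{proof}

\begin{lemma}
\label{ends}
Suppose that the $Y$-rail $y$ is linked to the $X$-rails $x$ and $x'$. For each $Y$-rail $z$, let $t^{\pm}(z)=a^{\pm}(x,z)-a^{\pm}(x',z)$. Then $\delta(x,y)-\delta(x',y)\in\UU$ and, for all $z$,
$$\{t^-(z),t^+(z)\}\subseteq\{t^-(y),t^+(y)\}.$$
\end{lemma}

\begin{proof}
Let $p=\delta(x,y)$, $q=\delta(x',y)$, and $s=t^-(y)$, so that $t^+(y)=s+p-q$. Let $t\in\{t^-(z),t^+(z)\}$. The profiles of $(x_2,x'_4)$ and $(x_4,x'_2)$ both take the value $s$ at $y_1$, the value $s+p-q$ at $y_5$, and the value $t$ at $z_1$ or $z_5$. At $y_3$, they take the values $s+p$ and $s-q$, respectively. Hence $p-q\in\UU$, and so $p+q\notin\UU$. As $t-(s-q)\in\UU$, it follows that $t\neq s+p$.

If $p\neq q$, then $s$, $s+p$, and $s+p-q$ are the three values of the first profile, so $t\in\{s,s+p-q\}$. If $p=q$, then $t-s$, $t-s+p$, and $t-s-p$ are all in $\UU$, so $t=s$ by Lemma~\ref{units}(i).
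\end{proof}

Two rails on the same side are {\em twins} if each is linked to some rail, and they have the same values of $a^+$ and of $a^-$ with every rail on the other side. Suppose that $\delta(x,y)=\delta(x',y)$ in Lemma~\ref{ends}. Then $t^+$ and $t^-$ take only one value, and taking $z=y_0$ shows that this value is zero. Therefore two rails are twins if and only if some rail is linked to both with the same value of $\delta$. In particular, twins remain twins when further rails are adjoined. Let $\Gamma_a$ be the bipartite graph whose vertices are the classes of twins, in which two classes are adjacent if their rails are linked.

\begin{lemma}
\label{degree}
The graph $\Gamma_a$ has maximum degree at most two and has no $4$-cycle.
\end{lemma}

\begin{proof}
For a fixed rail $y$, the classes linked to $y$ have distinct non-zero values of $\delta$. By Lemma~\ref{ends}, these values and $0$ differ pairwise by units. By Lemma~\ref{units}(iii), there are at most two such classes.

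Suppose that $x$, $y$, $x'$, and $y'$ represent the vertices of a $4$-cycle. Use the notation of Lemma~\ref{ends} and its proof, and let $p'=\delta(x,y')$. Then $p\neq q$ and $p\neq p'$. The profile of $(x_2,x'_4)$ takes the three distinct values $s$, $s+p$, and $s+p-q$ at $y_1$, $y_3$, and $y_5$. Likewise, it takes the three distinct values $t^-(y')$, $t^-(y')+p'$, and $t^+(y')$ at $y'_1$, $y'_3$, and $y'_5$. By Lemma~\ref{ends}, we have $\{t^-(y'),t^+(y')\}=\{s,s+p-q\}$, and so $t^-(y')+p'=s+p$. As $p'\neq p$, we deduce that $t^-(y')=s+p-q$ and $p'=q$.

Now the profiles of $(x_2,x_6)$ and $(x'_4,x_6)$ take the pairs of values
$$(0,\,-s),\qquad (p,\,q-s),\qquad\mbox{and}\qquad (q,\,q-p-s)$$
at $y_1$, $y_5$, and $y'_3$, respectively. The reduced determinant of these three rows and three columns is therefore $\pm(p^2-pq+q^2)$. This contradicts Lemma~\ref{units}(ii).
\end{proof}

We orient the links as follows. If $x$ and $y$ are linked, write $x\to y$ if $a^0(x,y)=a^+(x,y)$, and write $y\to x$ if $a^0(x,y)=a^-(x,y)$. By Lemma~\ref{diagonal}, exactly one of these holds. Informally, $u\to v$ means that $u_i$ behaves as though it were earlier than $v_i$.

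\begin{lemma}
\label{hexagon}
Let $x^1,y^1,x^2,y^2,x^3,y^3$ be rails representing, in order, the vertices of a six-vertex path in $\Gamma_a$. Then $x^1$ and $y^3$ are linked. Moreover, it is not the case that
$$x^1\to y^1\to x^2\to y^2\to x^3\to y^3\to x^1.$$
\end{lemma}

\begin{proof}
Let $\delta_1,\delta_2,\ldots,\delta_5$ be the values of $\delta$ along the path. By Lemma~\ref{degree}, the only other pair of these rails that can be linked is $x^1$ and $y^3$.

First consider the path $x^1,y^1,x^2,y^2$. Define $t^\pm$ as in Lemma~\ref{ends}, using $x^1$ and $x^2$. Then $t^+(y^1)-t^-(y^1)=\delta_1-\delta_2$ and $t^+(y^2)-t^-(y^2)=-\delta_3$. So, by that lemma, $\delta_3=\pm(\delta_1-\delta_2)$. Interchanging the sides gives $\delta_1=\pm(\delta_2-\delta_3)$. If $\delta_3=\delta_1-\delta_2$, then $\delta_1=\delta_2$ or $\delta_2=0$, which is impossible. Hence $\delta_3=\delta_2-\delta_1$, and it follows that $t^-(y^2)=t^-(y^1)$ and $t^+(y^2)=t^+(y^1)$. That is, both $a^-$ and $a^+$ have zero second difference on $\{x^1,x^2\}\times\{y^1,y^2\}$.

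The same argument applies to every four-vertex path in $\Gamma_a$, read from its end in $X$. Therefore
$$(\delta_1,\delta_3,\delta_5)=(p,\,q-p,\,-q),$$
where $p=\delta_1$, $q=\delta_2$, and $p-q$ are units. Furthermore, $a^-$ and $a^+$ have zero second difference on $\{x^2,x^3\}\times\{y^1,y^2\}$ and on $\{x^2,x^3\}\times\{y^2,y^3\}$. A diagonal matrix with diagonal $\pm(\delta_1,\delta_3,\delta_5)$ has reduced determinant
$$\delta_1\delta_3+\delta_1\delta_5+\delta_3\delta_5=-(p^2-pq+q^2),$$
which is not in $\UU$. So, for a contradiction, it suffices to find a submatrix of $a$ that differs from such a matrix by a function $f(x)+g(y)$.

Suppose that $x^1$ and $y^3$ are not linked. By Lemma~\ref{ends}, the common value of $t^-(y^3)$ and $t^+(y^3)$ is $t^-(y^1)$ or $t^+(y^1)$. In the first case, $a^-$ has the form $f(x)+g(y)$ on the six rails, and the elements
$$x^1_1,\ y^1_2,\ x^2_3,\ y^2_4,\ x^3_5,\ y^3_6$$
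give the required submatrix. In the second case, $a^+$ has this form, and we use the subscripts $6,5,\ldots,1$ instead.

Thus $x^1$ and $y^3$ are linked. The path $x^2,y^1,x^1,y^3$ now shows that $a^-$ has zero second difference on $\{x^1,x^2\}\times\{y^1,y^3\}$, and so $a^-$ has the form $f(x)+g(y)$ on the six rails. If the directed cycle in the statement is present, then the first elements of the six rails give the required submatrix.
\end{proof}

\begin{lemma}
\label{acyclic}
The relation $\to$ has no directed cycle.
\end{lemma}

\begin{proof}
Consider a shortest directed cycle. Every link is oriented, so no two non-consecutive rails of this cycle are linked. If it has length at least six, then no two of its rails are twins, and we contradict Lemma~\ref{hexagon}.

So the cycle is $x\to y\to x'\to y'\to x$. By Lemma~\ref{degree} and symmetry, we may assume that $x$ and $x'$ are twins. Let $p=\delta(x,y)$ and $q=\delta(x,y')$. The profile of $(x_1,x'_1)$ takes the values $p$ and $-q$ at $y_1$ and $y'_1$, while the profile of $(x_1,x_3)$ takes the values $p$ and $q$ at $y_2$ and $y'_2$. Hence $p+q$ and $p-q$ are both in $\UU$, contradicting Lemma~\ref{units}(i).
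\end{proof}

\section{Proof of Theorem~\ref{structure}}
\label{proof1}

We begin with free bases, for which there is a short direct argument.

\begin{lemma}
\label{free}
If the ground set of a near-regular matroid $M$ can be partitioned into two free bases $X$ and $Y$, then $r(M)\le 3$.
\end{lemma}

\begin{proof}
Suppose that $r(M)\ge 4$. A circuit with at most one element in $X$, or at most one element in $Y$, is spanning. So $M$ has no circuit and, dually, no cocircuit with at most three elements.

Let $[I|A]$ be a near-unimodular representation of $M$ with respect to $X$. No entry of $A$ is zero, so we may scale a row $x_0$ and a column $y_0$ to consist of ones. As $M$ has no $U_{2,5}$- or $U_{3,5}$-minor, the entrywise ratio of two rows, or of two columns, takes at most two values. For $x\in X-x_0$, let $S(x)=\{y:A_{xy}\neq 1\}$. Then row $x$ takes a single value $t_x$ on $S(x)$, and $t_x\neq -1$ as $t_x-1\in\UU$. Also, $S(x)\cup\{x,x_0\}$ contains a cocircuit, so $|S(x)|\ge 2$.

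Suppose that $S(x)$ meets $S(x')$ in $y$. Comparing columns $y$ and $y_0$, we see that $t_x=t_{x'}$. Hence one of $S(x)$ and $S(x')$ contains the other, for otherwise the ratio of the two rows takes the three values $1$, $t_x$, and $1/t_x$. Now choose $x$ with $S(x)$ minimal, and choose distinct $y,y'\in S(x)$. Every set $S(x')$ contains both or neither of $y$ and $y'$. Thus columns $y$ and $y'$ are equal, a contradiction.
\end{proof}

For the rest of the section, we return to the setting of Section~\ref{arrays}. Write $u<v$ if there is a non-trivial directed path from the rail $u$ to the rail $v$. By Lemma~\ref{acyclic}, this is a partial order. If $u$ and $v$ are linked, then $u<v$ if and only if $u\to v$.

A rail $v$ {\em splits} a pair $(u,u')$ of twins if $v_i\in N_a(u_i,u'_i)$ for all $i$. By Lemma~\ref{diagonal}, this happens precisely when $u\to v\to u'$ or $u'\to v\to u$. By Lemma~\ref{swap}, if $u\neq u'$, then we can adjoin a rail that splits $(u,u')$. So we may always assume that two given twins are comparable.

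An element $w$ is {\em between} two elements $e$ and $e'$ on its side if $a(w,v)\in\{a(e,v),a(e',v)\}$ for all $v$. A pair $(u,u')$ of twins is {\em consecutive} if $u<u'$ and, for all $i$, no third element is between $u_i$ and $u'_i$.

\begin{lemma}
\label{next}
Let $u$ be a rail that is linked to some rail.
\begin{enumerate}[{\rm (i)}]
\item If $u'$ is a twin of $u$ with $u<u'$, then we can adjoin a twin $w\le u'$ such that $(u,w)$ is consecutive and $N_a(u_i,w_i)\subseteq N_a(u_i,u'_i)$ for all $i$.
\item If $(u,u')$ is consecutive, then no twin $w$ of $u$ satisfies $u<w<u'$.
\item We can adjoin rails $u^-$ and $u^+$ such that $(u^-,u)$ and $(u,u^+)$ are consecutive, and these rails are unique.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose $w_i\neq u_i$ between $u_i$ and $u'_i$ so that $|N_a(u_i,w_i)|$ is as small as possible, and adjoin $w$. Then no third element is between $u_i$ and $w_i$. For every rail $z$ on the other side and all $j\neq i$, we have $a(u_i,z_j)=a(u'_i,z_j)$, and so $a(w_i,z_j)$ has the same value. Thus $w$ is a twin of $u$. Adjoin a rail $v$ that splits $(u,w)$. It also splits $(u,u')$, so $u\to v\to u'$, and therefore $u<w$. Similarly, $w=u'$ or $w<u'$.

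For (ii), suppose that such a twin $w$ exists. As $w_i$ is not between $u_i$ and $u'_i$, we can adjoin a rail $v$ that splits both $(u,w)$ and $(w,u')$. Then $v\to w$ and $w\to v$, a contradiction.

For (iii), let $v$ be linked to $u$. Keep only every fifth index $i$, and adjoin the shifted sequences $(v_{i+1})$ and $(u_{i+2})$. The second of these is a twin of $u$ that is greater than $u$. So $u^+$ exists by (i), and it is unique by (ii). Reversing the order of the indices gives $u^-$.
\end{proof}

\begin{lemma}
\label{two}
Let $(u,u^+)$ be consecutive. Then we can adjoin rails $v$ and $v'$ that are not twins such that $N_a(u_i,u^+_i)=\{v_i,v'_i\}$ for all $i$. Furthermore, if any pair of twins is split by exactly two elements at each index, then the two rails formed by these elements are not twins.
\end{lemma}

\begin{proof}
Call a consecutive pair {\em crowded} if it is split by two distinct rails that are twins. By Lemma~\ref{swap}, at least two elements split $(u_i,u^+_i)$, and, by Lemma~\ref{degree}, at most two classes are linked to $u$. So, for the first assertion, it suffices to show that no consecutive pair is crowded.

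Suppose that $(u,u^+)$ is split by twins $v<v'$. Adjoin $v^+$. By Lemma~\ref{next}, we have $v^+\le v'$, and so
$$u<v<v^+<u^+.$$
By Lemma~\ref{next}(ii), no twin of $u$ splits $(v,v^+)$. Adjoin two distinct rails that split $(v,v^+)$. Both lie in the other class linked to $v$, so $(v,v^+)$ is also crowded.

Repeating this argument, we obtain rails $u^1=u,u^2,\ldots,u^7$ such that
$$u^1<u^2<\cdots<u^7<(u^7)^+<\cdots<(u^2)^+<(u^1)^+,$$
where $u^k$ is linked to $u^{k+1}$ and is not a twin of $u^{k+2}$. By Lemmas~\ref{degree} and~\ref{hexagon}, the classes of $u^1,u^2,\ldots,u^6$ form a $6$-cycle of $\Gamma_a$, and $u^7$ is a twin of $u^1$. This contradicts Lemma~\ref{next}(ii), and so proves the first assertion. The second follows from the first and Lemma~\ref{next}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
By Lemma~\ref{free}, it suffices to derive a contradiction in the setting of Section~\ref{arrays} when $r$ is sufficiently large.

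We first find a link. By Lemma~\ref{swap}, the rows of $a$ are distinct. Start with the set of all rows and, for $i=1,2,\ldots$, proceed as follows. Choose a column $y_i$ that is not constant on the current set, let $x_i$ be a row of that set on which $y_i$ does not take its most frequent value, and keep only the rows on which it does. By Lemma~\ref{matrix}(ii), the number of steps grows with $r$. After thinning, we have an array with rails $x$ and $y$ for which $a^0(x,y)\neq a^-(x,y)$. By Lemma~\ref{diagonal}, $x$ and $y$ are linked.

In what follows, we adjoin the boundedly many rails that are named. By Lemmas~\ref{next} and~\ref{two}, each linked rail can be taken to be linked to two classes. Therefore, by Lemmas~\ref{degree} and~\ref{hexagon}, the component of $\Gamma_a$ containing the class $C_0$ of $y$ is a $6$-cycle $C_0,C_1,\ldots,C_5$, where subscripts are taken modulo~$6$. For $u\in C_k$, the pair $(u,u^+)$ is split by exactly one rail of $C_{k-1}$ and exactly one rail of $C_{k+1}$. Denote the latter by $\sigma(u)$, so
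$$u<\sigma(u)<u^+.$$

Let $v=\sigma(u)$. If $v^+\to u^+$, then both $v$ and $v^+$ split $(u,u^+)$, which is impossible. So $u^+$ splits $(v,v^+)$. By the same reasoning, $v^+$ splits $(u^+,u^{++})$. Hence $\sigma(u^+)=\sigma(u)^+$, and so $\sigma(u^-)=\sigma(u)^-$. Write $y^{(m)}$ for the rail obtained from $y$ by taking $m$ successors, or $-m$ predecessors if $m<0$. Then
$$y<\sigma^6(y)<\sigma^5(y^{(1)})<\sigma^4(y^{(2)})<\cdots<y^{(6)}.$$
As $\sigma^6(y)$ is a twin of $y$, Lemma~\ref{next}(ii) implies that $\sigma^6(y)=y^{(m)}$ for some $m\in\{1,2,\ldots,5\}$. For a $Y$-rail $z$ in this component, let $\tau(z)=\sigma^2(z^-)$. Then
\begin{equation}
\label{shift}
\tau^3(y)\in\{y^{(-2)},\,y^{(-1)},\,y,\,y^{(1)},\,y^{(2)}\}.
\end{equation}

We now compare $a$ with $b$. Suppose that $(u,u^+)$ is split by $v$ and $v'$, as in Lemma~\ref{two}. None of these four rails is constant. By Lemma~\ref{swap}, we have $N_b(v_i,v'_i)=\{u_i,u^+_i\}$ for all $i$. No rail has $u_i$ or $u^+_i$ as its $j$th element for $j\neq i$, so $v$ and $v'$ have the same values of $b^+$ and $b^-$ with every rail. It follows from Lemma~\ref{diagonal} that, with respect to $b$, the rails $v$ and $v'$ are twins and are linked to both $u$ and $u^+$. By the second assertion of Lemma~\ref{two}, the rails $u$ and $u^+$ are not twins with respect to $b$.

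Let $z$ be a $Y$-rail in the component. The pair $(\sigma(z^-),\sigma(z))$ is split by $z$ and $\tau(z)$. By the last paragraph, $z$ and $\tau(z)$ are twins with respect to $b$, and
\begin{equation}
\label{support}
N_b(z_i,\tau(z)_i)=\{\sigma(z^-)_i,\ \sigma(z)_i\}.
\end{equation}
That paragraph also shows that
$$z,\ \sigma(z),\ z^+,\ \sigma(z^+),\ z^{++}$$
represents a walk in $\Gamma_b$ in which no two vertices at distance two along the walk are equal. As $\Gamma_b$ has no $4$-cycle, neither $z^+$ nor $z^{++}$ is a twin of $z$ with respect to $b$. But $\tau^3(y)$ is a twin of $y$ with respect to $b$. Thus, by~(\ref{shift}), we have $\tau^3(y)=y$.

Consequently, for each $i$, the profiles in $b$ of
$$(y_i,\tau(y)_i),\qquad (\tau(y)_i,\tau^2(y)_i),\qquad\mbox{and}\qquad (\tau^2(y)_i,y_i)$$
sum to zero. However, by~(\ref{support}), their supports are non-empty and consist of the $i$th elements of rails in $C_1$, $C_3$, and $C_5$, respectively, so they are disjoint. This contradiction completes the proof.
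\end{proof}

\section{Proof of Theorem~\ref{recognise}}
\label{proof2}

Throughout this section, $d$ is the integer given by Theorem~\ref{structure}. The algorithm finds a single candidate for the input matroid, and then checks that the input equals this candidate. The first step is a version of Camion's signing procedure~\cite{camion}.

\begin{lemma}
\label{candidate}
Using $O(n^2)$ rank evaluations of an $n$-element matroid $M$, one can find a matrix over $\GF(3)$ that represents $M$ if $M$ is ternary.
\end{lemma}

\begin{proof}
Find a basis $B$ and the fundamental graph $G$ with respect to $B$. We construct a matrix $[I|A]$ in which the non-zero entries of $A$ correspond to the edges of $G$. Assign the value $1$ to the edges of a maximal forest. While some edge is unassigned, choose one whose ends are as close as possible in the subgraph of assigned edges. Together with a shortest such path, it forms an induced cycle of $G$. The corresponding square submatrix of $A$ is singular for exactly one of the values $1$ and $-1$ of the new entry. One rank evaluation determines which value is consistent with $M$. If $M$ is ternary, then it has a representation whose entries on the forest equal $1$ and, by induction, $A$ agrees with that representation.
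\end{proof}

The bound in Theorem~\ref{recognise} comes from the next lemma. For disjoint subsets $I$ and $O$ of a set $E$, the family $\{X:I\subseteq X\subseteq E-O\}$ is a {\em face} of {\em dimension} $|E-(I\cup O)|$.

\begin{lemma}
\label{count}
Let $\mathcal C_1,\mathcal C_2,\ldots,\mathcal C_m$ be disjoint non-empty families of subsets of an $n$-element set. Suppose that every face meeting both $\mathcal C_i$ and $\mathcal C_j$ contains sets $X\in\mathcal C_i$ and $X'\in\mathcal C_j$ with $|X\triangle X'|\le 2d$. Then
$$m\le 2^{4d}\exp\big(4\sqrt{dn}\,\big).$$
\end{lemma}

\begin{proof}
Let $m_k$ be the largest number of the families met by a face of dimension $k$. Then $m_k\le 2^k$. Let $k>4d$, and take a face $\mathcal F$ of dimension $k$ that meets $m_k$ of the families. For each of the $k$ elements $x$ not fixed by $\mathcal F$, let $p_x$ be the number of these families all of whose members in $\mathcal F$ contain $x$, and let $q_x$ be the number all of whose members in $\mathcal F$ avoid $x$. Each pair of families contributes at most $2d$ to $\sum_x p_xq_x$, so this sum is at most $dm_k^2$. Hence, for some $x$,
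$$\min\{p_x,q_x\}\le m_k\sqrt{d/k}.$$
Adding $x$ to $I$ or to $O$ gives a face of dimension $k-1$ that misses only $\min\{p_x,q_x\}$ of the $m_k$ families. Therefore
$$m_k\le \frac{m_{k-1}}{1-\sqrt{d/k}}\le m_{k-1}\exp\big(2\sqrt{d/k}\,\big).$$
The lemma follows since $\sum_{k=1}^n k^{-1/2}\le 2\sqrt n$.
\end{proof}

Let $N$ be a near-regular matroid, let $B$ be a basis of $N$, and let $e\in B$ and $f\in E(N)-B$. A {\em rival} of $N$ is any matroid $M$ on $E(N)$ such that $B$ is a basis of $M$, $M/e=N/e$, and $M\backslash f=N\backslash f$. Rivals need not be representable, and $N$ is a rival of itself.

\begin{lemma}
\label{rivals}
If $|E(N)|\le n$, then there is a family $\mathcal T$ of at most $2^{4d+1}\exp(4\sqrt{dn})$ sets such that $N$ is the only rival whose bases in $\mathcal T$ are precisely those of $N$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of bases of $N/e\backslash f$. All rivals have the same bases containing $e$, and the same bases avoiding $f$. Suppose that $X$ avoids $e$ and $f$, and that $X+f$ is a basis of a rival $M_1$ but not of a rival $M_2$. Then $X$ is independent in $M_2$, and $f\in\cl_{M_2}(X)$. As $X+f$ spans $M_1/e=M_2/e$, so does $X$. Thus $X\in\mathcal B$. Call a member $X$ of $\mathcal B$ {\em tight} in a rival $M$ if $X+f$ is not a basis of $M$. We have shown that a rival is determined by its tight sets.

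For $X\in\mathcal B$, the set $X+e$ is a basis of every rival, and the fundamental graph $G_X$ with respect to $X+e$ is the same for all rivals apart from the edge $ef$. This edge is absent precisely when $X$ is tight. Let $xy$ be an edge of $G_X$ with $x\neq e$ and $y\neq f$, and let $X'=X-x+y$. Call the exchange of $x$ for $y$ {\em idle} if $xf$ and $ey$ are not both edges of $G_X$. Now $yf$ is an edge of $G_{X'}$ if and only if $xf$ is an edge of $G_X$, and $ex$ is an edge of $G_{X'}$ if and only if $ey$ is an edge of $G_X$. So the reverse of an idle exchange is idle. Partition $\mathcal B$ into {\em components} by connecting sets that differ by an idle exchange. Applying Lemma~\ref{matching} to $\{e,x\}$ and $\{f,y\}$, we see that an idle exchange preserves tightness in every rival. Hence we may speak of a component being tight.

A component is of {\em type one} if it is tight in $N$. It is of {\em type two} if it is not tight in $N$, but is tight in some rival in which every component of type one is tight. Let $\mathcal T$ contain one set $X+f$ for each component of type one or two, with $X$ in that component. If a rival agrees with $N$ on $\mathcal T$, then every component of type one is tight in it and no component of type two is. So it has the same tight sets as $N$, and therefore equals $N$.

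It remains to show that the components of each type satisfy the hypothesis of Lemma~\ref{count}. Take two distinct components of the same type and a face meeting both. Choose $X$ and $X'$ in this face, one from each component, with $|X\triangle X'|$ as small as possible. By Lemma~\ref{matching}, $G_X$ has a perfect matching between $X-X'$ and $X'-X$. By minimality, no edge of this matching gives an idle exchange. Thus $f$ is adjacent to every $x\in X-X'$, and $e$ is adjacent to every $y\in X'-X$. By Lemma~\ref{matching} again, for all such $x$ and $y$, the set
$$X-x+y+f$$
is a basis of every rival in which $X$ is tight.

We claim that this set is a basis of $N$. For type one, this is immediate. For type two, it is a basis of a rival $M$ in which every set that is tight in $N$ is tight. If it were not a basis of $N$, then $X-x+y$ would be a member of $\mathcal B$ that is tight in $N$ but not in $M$. This proves the claim.

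Now let $K$ be the near-regular matroid obtained from $N$ by contracting $(X\cap X')+f$ and restricting to $X\triangle X'$. By the claim, $K$ has rank $|X-X'|$, and exchanging any element of $X-X'$ for any element of $X'-X$ produces a basis of $K$. Hence $X-X'$ is a circuit-hyperplane of $K$ if the components have type one, and is a free basis of $K$ if they have type two. By symmetry, the same is true of $X'-X$. By Theorem~\ref{structure}, $|X\triangle X'|\le 2d$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{recognise}]
Use Lemma~\ref{candidate} to find a matrix over $\GF(3)$, and let $N$ be the matroid it represents. No further rank evaluations are needed to decide whether $N$ is near-regular. If it is not, then neither is $M$. Otherwise, $M$ is near-regular if and only if $M=N$.

Let $B=\{e_1,e_2,\ldots,e_r\}$ be the basis of $M$ used in Lemma~\ref{candidate}, which is also a basis of $N$. Let $E(M)-B=\{f_1,f_2,\ldots,f_s\}$. For $0\le i\le r$ and $0\le j\le s$, let
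$$N_{i,j}=N/\{e_{i+1},\ldots,e_r\}\backslash\{f_{j+1},\ldots,f_s\},$$
and define $M_{i,j}$ in the same way. Then $M_{i,j}=N_{i,j}$ if $i=0$ or $j=0$. For all $i,j\ge 1$, let $\mathcal T_{i,j}$ be the family given by Lemma~\ref{rivals} for the matroid $N_{i,j}$, the basis $\{e_1,e_2,\ldots,e_i\}$, and the elements $e_i$ and $f_j$. This family depends only on $N$. For each of its members, one rank evaluation of $M$ determines whether it is a basis of $M_{i,j}$.

If some answer differs from that for $N_{i,j}$, then $M\neq N$. Suppose that all of the answers agree. If $M_{i-1,j}=N_{i-1,j}$ and $M_{i,j-1}=N_{i,j-1}$, then $M_{i,j}$ is a rival of $N_{i,j}$, and so $M_{i,j}=N_{i,j}$ by Lemma~\ref{rivals}.By induction, $M=M_{r,s}=N_{r,s}=N$. In total, we use
$$O\big(n^2\exp(4\sqrt{dn}\,)\big)$$
rank evaluations. This proves the theorem.
\end{proof}

\section{Concluding Remarks}
\label{remarks}

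Neither main theorem extends to dyadic matroids. To see this, take a cycle of even length $r\ge 4$, double each edge, and sign the two edges of each parallel pair oppositely. The frame matroid $S_r$ of this signed graph is a dyadic swirl on $2r$ elements. Each of the $2^{r-1}$ balanced Hamilton cycles is a circuit-hyperplane of $S_r$, and the positive and negative edges form two complementary circuit-hyperplanes. Suppose we relax one of these circuit-hyperplanes that is not examined when the procedure of Lemma~\ref{candidate} is applied to $S_r$. The procedure returns the same matrix for the relaxation as for $S_r$, so the relaxation is not ternary. Therefore any algorithm for recognising dyadic, or ternary, matroids makes at least $2^{r-1}-O(r^2)$ rank evaluations on $S_r$. This is Seymour's argument~\cite{seymour81} with swirls in place of spikes.

Lemma~\ref{count} uses only the fact that the components come close to one another in pairs, and we expect that it is far from the truth for near-regular matroids. The following would reduce the bound in Theorem~\ref{recognise} to $O(n^2)$.

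\begin{conjecture}
There is an absolute bound on the number of components of type one or two in the proof of Lemma~\ref{rivals}.
\end{conjecture}

\end{document}
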